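\documentclass[11pt]{amsbook}
\usepackage{amssymb}
\numberwithin{section}{chapter}
\numberwithin{subsection}{section}
\newtheorem{theorem}[section]{Theorem}
\newtheorem{subtheorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\def\Cbar{\overline{\mathbb C}}
\def\O{\mathcal O}
\def\Z{\mathcal Z}
\def\Lift{\mathcal L}
\title{Every multiplicity occurs for the parameter capture map for $V_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37F10, 37F20, 37B10}

\begin{document}
\frontmatter
\begin{abstract}
A quadratic rational map with a critical point of period three can sometimes be written in several ways as a Wittner capture of the aeroplane polynomial. Rees showed that, for captures with angle between $2/7$ and $9/28$, each power of two is the exact number of representations for a set of maps of positive density. We prove this for every positive integer $k$, with density at least $2^{-Ck}$ once the preperiod is at least $Ck$. For captures with angle near $3/10$ we also show that the number of representations has a limiting distribution, which charges every positive integer.
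\end{abstract}
\maketitle
\tableofcontents
\mainmatter

\chapter{Introduction}

\section{The setting}
The maps studied here form the family $V_3$:
$$h_a(z)=\frac{(z-a)(z-1)}{z^2},\qquad a\ne0 .$$
The critical point $0$ lies on the cycle $0\mapsto\infty\mapsto1\mapsto0$, and the other critical value is $v(a)=-(a-1)^2/4a$. If $v(a)$ first lands on the cycle after $m>0$ steps, $h_a$ is a \emph{type III centre of preperiod $m$}. The number of these is of order $2^m$. Many can be built from a polynomial by Wittner's capture construction \cite{W}. We ask in how many ways the same map can be built.

\section{Captures and the parameter capture map}
Let $f(z)=z^2+c$ be the aeroplane, the real quadratic polynomial for which $0$ has period three. Write $K$ for its filled Julia set, $P$ for the critical cycle, $Z$ for the set of iterated preimages of $P$, and $T=[c,f(c)]$ for the Hubbard tree. The trees $T_j=f^{-j}(T)$ increase with $j$.

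A \emph{capture path} follows an external ray from $\infty$ to the boundary of a strictly preperiodic Fatou component, and continues to the point $x\in Z$ in that component. Its \emph{angle} is that of the ray. Composing $f$ with a homeomorphism which pushes $\infty$ along the path gives a critically finite branched covering, the \emph{capture}. Paths homotopic relative to the forward orbit of $x$ are identified. If $x\notin T$, the endpoint therefore determines the path.

Let $\Z_m$ be the set of capture paths with endpoint of preperiod $m$ and angle in $(2/7,9/28)$. This is the set $\Z_m(3/7,+,+,0)$ of \cite{R4}. By Tan Lei's criterion (\cite{T}, and \cite[1.7]{R4} for captures), each of these captures is Thurston equivalent to a unique centre $\Phi_m(\gamma)$. We call $\Phi_m$ the \emph{parameter capture map}. The \emph{multiplicity} of $\gamma$ is the size of the fibre of $\Phi_m$ through $\gamma$.

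\section{Known multiplicities}
Rees found arbitrarily large fibres in \cite{R3}. In \cite{R4} she proved that, for each $r\ge0$, the maps with exactly $2^r$ representations in $\Z_m$ have positive lower density. Jung \cite{J2} gave aeroplane matings with multiplicity comparable to their preperiod, but those maps are not hyperbolic and no density is involved. We know of no earlier density result for a multiplicity other than a power of two, and of none on convergence.

Theorem 1.9 of \cite{R4} is printed with the bound $\lfloor2^{m-cr}\rfloor$ for multiplicity $2^r$. Read literally, this would give fibres exponentially large in $m$. But it is deduced from Theorems 6.1 and 6.2 there, which state no rate. Their examples have preperiod of order $2^r$, and \cite[1.11]{R4} records only fibres of size $cm$. We therefore take the established result to be positive density. The printed rate is neither used nor recovered here.

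Our main results are the following.

\begin{theorem}\label{main}
There is a constant $C$ such that, for every integer $k\ge1$ and every $m\ge Ck$, at least $2^{m-Ck}$ type III centres of preperiod $m$ are represented by exactly $k$ capture paths in $\Z_m$. In particular, $\Phi_m$ has fibres of every size from $1$ to $m/C$.
\end{theorem}

\begin{theorem}\label{law}
Let $\Theta$ be a sufficiently small open arc containing $3/10$. Among the paths in $\Z_m$ with angle in $\Theta$, the proportion with multiplicity $k$ tends to a limit $\nu_k$ as $m\to\infty$. Moreover $\sum_k\nu_k=1$, and $\nu_k\ge2^{-Ck}$ for all $k\ge1$, where $C$ depends only on $\Theta$.
\end{theorem}

\section{What is still missing?}
The statement one would like concerns all aeroplane captures. The maps with exactly $k$ representations should have a limiting density between $2^{-Ck}$ and $2^{-ck}$, and no map should have more than $Cm$ representations. We fall short of this. We prove no upper bound, we obtain convergence only near $3/10$, and, as in \cite{R4}, we count only representations with angle in $(2/7,9/28)$.

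\section{The method and its sources}
A representation of $h$ as a capture is an $h$-invariant copy of the arc $T$, and we count these arcs. The use of invariant trees goes back to \cite{W}; see also \cite{ST}.

Two devices are used. A \emph{switch} doubles the number of arcs passing near the critical value. Both the switch and the doubling words which iterate it are adapted from \cite{R3} and \cite[Chapter 5]{R4}. A \emph{gate} is the new device. It leads half of the remaining arcs away from the critical value, either all on the correct side or all on the wrong side, as we choose. After $r$ switches, $r$ gates read off the binary digits of $k-1$.

Captures with angle far from $3/10$ are excluded by a theorem from \cite{R4}, stated in \ref{rees}. This is our only use of the fundamental domain of \cite{R2}.

\section{Organisation of the paper}
Chapter 2 describes captures with angle near $3/10$ as perturbations of one mating, and translates them into invariant arcs. Chapter 3 constructs the examples and analyses switches and gates. Chapter 4 counts the arcs and proves Theorems \ref{main} and \ref{law}.

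\chapter{The view from a mating}

\section{A mating and its ray classes}\label{classes}
Put $L(z)=-\sqrt{z-c}$ and $R(z)=\sqrt{z-c}$. Words in $L$ and $R$ denote compositions. The branch $L$ reverses the order of real points and interchanges the half-planes, while $R$ preserves both. Let $\alpha$ and $p$ be the fixed points in $T$ of $L$ and $LR$, and put $x_*=Lp$. The rays landing at $\alpha$, $p$ and $x_*$ have angles $\pm1/3$, $\pm2/5$ and $\pm3/10$.

Let $F:\Sigma\to\Sigma$ be the formal mating of $f$ with the Misiurewicz polynomial of external angle $7/10$. Thus $K\subset\Sigma$, $F=f$ on $K$, and each ray of $f$ is prolonged to an \emph{outer end} in the other Julia set. The second critical value $w$ is the outer end of the ray $3/10$.

The two polynomials are not in conjugate limbs. By the theorem of Rees, Shishikura and Tan \cite{R1,S,T}, there are $h_*=h_{a_*}$ and a map $\pi:\Sigma\to\Cbar$ with $\pi F=h_*\pi$, whose fibres are the ray classes. The map $\pi$ is a uniform limit of orientation-preserving homeomorphisms which agree with it near $P$. We identify $P$ with $\pi(P)=\{0,\infty,1\}$, and write $v_*=\pi(w)=\pi(x_*)$.

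No wake of period two or four contains $7/10$. So rays of these periods have outer ends of their own \cite{M}. Hence the class of each of $\alpha$, $p$, $f(p)$ and $x_*$ consists of the two closed rays landing there. It follows that an iterated preimage of $\alpha$ is the only point of $K$ in its class. It also follows that each class which eventually maps onto that of $x_*$, other than that class itself, is an arc containing exactly two points of $K$.

The rays $3/20$ and $13/20$ meet at the second critical point. Pull this pair back, keeping each new pair on one side of it. We find that each of the pairs
$$\tfrac1{40}\{13,23\},\quad\tfrac1{80}\{53,63\},\quad\tfrac1{160}\{53,63\},\quad\tfrac1{320}\{213,223\},\qquad\tfrac1{40}\{3,33\}$$
has a common outer end. Two consequences will be used.
\begin{itemize}
\item The points $L^5x_*<\alpha<L(LR)^2x_*$ are joined by two rays lying below $T$. The same holds for their images under $L^j$, for even $j$.
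\item The point $RLx_*\in T$ is in the class of $RRx_*\notin T$. So the class of $L^jRLx_*$ meets $T$ only once, for every $j\ge0$.
\end{itemize}

The classes of $\alpha$, $p$ and $x_*$ have arbitrarily small \emph{standard neighbourhoods}. By this we mean a closed disc which is cut by an interval of $T$ into an upper and a lower half, and which meets $K$ in the part of $K$ attached to that interval.

\section{Charts and paths}
Give $\Cbar\setminus P$ the orbifold metric with weight $\infty$ on $P$ and weight $4$ at the other three postcritical points of $h_*$. Near $P$, replace it by its maximum with suitable small multiples of $|dz/z|$ in B\"ottcher coordinates. All distances refer to this metric. Lifting by $h_*$ shortens curves by a fixed factor. The preimage of the ball $\mathbb B(v_*,t)$ has radius $O(t^2)$. Preimages under $h_a$ converge uniformly to preimages under $h_*$ as $a\to a_*$.

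Let $\delta$ be small. Let $a$ be close to $a_*$, depending on $\delta$, and write $h=h_a$ and $v=v(a)$. A \emph{chart} is an orientation-preserving homeomorphism $\phi:\Sigma\to\Cbar$ which equals $\pi$ on $P$ and is within $\delta$ of $\pi$ elsewhere.

Fix $A\ge2$, independent of $\delta$, such that the restrictions to $T$ of any two charts are homotopic through maps within $A\delta$ of $\pi$. Choose a standard neighbourhood $\O_\delta\supset\pi^{-1}\mathbb B(v_*,10A\delta)$ of the class of $x_*$, with interval $J_\delta$. Choose a ball $\Delta_\delta$ about $v_*$ containing the $A\delta$-neighbourhood of $\pi(\O_\delta)$. Obtaining $\O_\delta$ by pulling back a fixed neighbourhood of the class of $p$, we can give $\Delta_\delta$ radius $O(\delta)$.

A \emph{path} is a continuous map $S:T\to\Cbar$ which equals $\pi$ on $P$, is within $A\delta$ of $\pi$ elsewhere outside $J_\delta$, and maps $J_\delta$ into $\Delta_\delta$. Two curves in a disc, with corresponding ends close together and away from a point $y$, \emph{wind equally} about $y$ if the loop they form has winding number zero.

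A chart is \emph{good} if $\phi^{-1}(v)$ lies in the upper half of $\O_\delta$, off $T$. Closing up $J_\delta$ along the boundary of $\O_\delta$ shows that this is detected by the winding of $\phi|J_\delta$ about $v$. A path is \emph{good} if it misses $v$ and winds about $v$ over $J_\delta$ as good charts do. A \emph{tube} is a homotopy through good paths. Any two good charts are joined on $T$ by a tube: take a short homotopy and correct it over $J_\delta$, within $\Delta_\delta\setminus\{v\}$.

\begin{lemma}\label{lift}
\begin{enumerate}
\item Let $\phi$ be a chart, and $\sigma$ a homeomorphism supported in $\O_\delta$ with $\phi\sigma(w)=v$. There is a unique chart $\phi'$ with $h\phi'=\phi\sigma F$. Its distance from $\pi$ is at most a fixed fraction of $\delta$.
\item Every good path $S$ has a unique lift $\Lift S$ within $A\delta$ of $\pi$, with $h\circ\Lift S=S\circ f$. It depends continuously on $S$.
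\end{enumerate}
\end{lemma}
\begin{proof}
For $z\notin F^{-1}(\O_\delta)$, the point to be lifted is joined to $h_*\pi(z)$ by a curve of length at most $\delta$ in (1), or $A\delta$ in (2). This curve stays well away from $v$ and $v_*$. Lifting it selects a \emph{nearest preimage}, which depends continuously on $z$. The distance to $\pi(z)$ is reduced by a fixed factor, up to an error tending to $0$ with $|a-a_*|$. For $z\in F^{-1}(\O_\delta)$, both preimages are within $O(\delta^2)$ of $\pi(z)$.

In (1) there are two homeomorphic lifts. The complement of $F^{-1}(\O_\delta\cup P)$ is connected, so one of them is the nearest preimage throughout it.

In (2), on each of the two intervals of $f^{-1}(J_\delta)$, lift $S|J_\delta$ starting from the nearest preimage at one end. Whether the lift finishes at the nearest preimage depends only on the winding about $v$. It does so for a good chart, by (1).
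\end{proof}

For a good chart we always take $\sigma$ supported in the upper half of $\O_\delta$, and call it a \emph{push}. Then $\phi'|T=\Lift(\phi|T)$.

\section{Captures near $3/10$}
Consider a capture path with angle near $3/10$ and endpoint $x$. Let $\sigma$ move $w$ to $x$ along an arc in the upper half of a small standard neighbourhood of the class of $x_*$. The arc is to meet $K$ only in the closed Fatou component containing $x$. The maps $F$ and $f$ agree on $K$, and each is a double branched cover of the complementary disc. So, by the Alexander trick, $\sigma F$ is equivalent to the capture. (Compare \cite[Theorem 6.3]{J1}.)

The next lemma is similar to \cite[Proposition 3.3]{G}. We give a proof because we need the charts, and because the orbit of $x$ may return arbitrarily close to $x$.

\begin{lemma}\label{near}
Given $\delta$ and a neighbourhood of $a_*$, there is an open arc $\Theta_*\ni3/10$ with the following property. A capture $\sigma F$ with angle in $\Theta_*$ is equivalent to $h_a$ for some $a$ in that neighbourhood. Moreover there are charts $\phi_n$ within $\delta/4$ of $\pi$, all isotopic relative to the postcritical set of $\sigma F$, such that
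$$\phi_n(x)=v(a),\qquad h_a\phi_{n+1}=\phi_n\sigma F .$$
\end{lemma}
\begin{proof}
Run Thurston's algorithm from a chart $\phi_0$ very close to $\pi$:
$$v(a_n)=\phi_n(x),\qquad h_{a_n}\phi_{n+1}=\phi_n\sigma F .$$
Here $a_n$ is the solution near $a_*$, which exists because $v'(a_*)\ne0$. As long as the $a_n$ stay close to $a_*$, Lemma \ref{lift}, applied with $\delta/4$, keeps the $\phi_n$ within $\delta/4$ of $\pi$.

If $\Theta_*$ is small, the orbits of $x$ and $x_*$ follow the cycle of $p$ together for a long time. Near that cycle the lifts use uniformly contracting inverse branches. Hence $|\phi_n(x)-\phi_n(x_*)|\le\varepsilon$ in a local coordinate, where $\varepsilon$ tends to $0$ as $\Theta_*$ shrinks.

The triples $(\phi_n(x_*),\phi_n(p),\phi_n(f(p)))$ therefore form an $O(\varepsilon)$-pseudo-orbit of the Thurston pullback map of $h_*$. That map has an attracting fixed point, since the orbifold of $h_*$ is hyperbolic \cite{DH}. So the triples stay within $O(\varepsilon)$ of the fixed point, and $a_n$ stays within $O(\varepsilon)$ of $a_*$. This closes the induction on $n$.

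Since $\sigma F$ is equivalent to a rational map, the algorithm converges in the Teichm\"uller space of $\sigma F$ \cite{DH}. For large $n$, a small change of $\phi_n$ away from $P$ makes it represent the fixed point. This chart and its successive lifts are the required sequence.
\end{proof}

\section{Towers}
Let $h$ be a type III centre of preperiod $m$ near $h_*$. A \emph{tower} is a sequence of good charts with $\phi_{n+1}|T=\Lift(\phi_n|T)$. Two towers are \emph{linked} if, for some $n$, their $n$th terms are joined on $T$ by a tube all of whose successive lifts are tubes. This is an equivalence relation. A tower is \emph{stable} if it is linked to its shift $(\phi_{n+1})$.

A \emph{capture tower for $x\notin T$} is a tower of mutually isotopic charts satisfying the two equations of Lemma \ref{near}. As $h$ is hyperbolic, the tracks of the successive lifts of a homotopy relative to the postcritical set shrink uniformly to points. So capture towers are stable. By uniqueness in Thurston's theorem, two capture towers for the same $x$ are linked.

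\begin{lemma}\label{towers}
Every stable tower agrees on $T$, for large $n$, with a capture tower. Linked capture towers have the same endpoint $x$.
\end{lemma}
\begin{proof}
Let $(\phi_n)$ and $(\phi'_n)$ be linked. The tracks of a tube meet $P$ only when constant. After $m$ lifts they meet $h^{-m}(P)$, which contains $v$, only when constant. Say that the towers are \emph{linked over $T_j$} if, for large $n$, their restrictions to $T_j$ are joined by short homotopies with this property. This holds for $j=0$.

Suppose it holds for $j$, and that $v\notin\phi_n(T_j)$. Then also $v\notin\phi_n'(T_j)$. The upper half of $\O_\delta$ remains connected when $T_j$ is removed. So we can regenerate both towers using pushes which fix $T_j$, without changing them on $T_j$. The homotopies then lift to $T_{j+1}$. A lifted homotopy starting at $\phi_{n+1}$ finishes at $\phi'_{n+1}$: this is true on $T$, and it spreads along the tree by uniqueness of lifts, with closeness to $\pi$ deciding the branch at $0$. So the towers are linked over $T_{j+1}$.

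Since $h^m(v)\in P$, we reach a first $j\ge1$ with $v\in\phi_n(T_j)$. Then $\phi_n^{-1}(v)=\phi_n'^{-1}(v)$. This proves the second statement.

Now apply the argument to a stable tower and its shift. The point $x=\phi_n^{-1}(v)\in T_j\setminus T_{j-1}$ is independent of large $n$, and belongs to $Z$. So all the pushes can be taken to be one $\sigma$, fixing $T_{j-1}$. As $\Sigma\setminus T_{j-1}$ is a disc, $\sigma F$ is the capture with endpoint $x$. Its postcritical set lies in the tree $T_j$. Consecutive charts are homotopic on $T_j$ relative to this set, so they are isotopic relative to it.
\end{proof}

\chapter{Switches and gates}

\section{Three letters}
The choices in this section are made before $\delta$.

Take a small standard neighbourhood $\mathcal B$ of the class of $\alpha$, with interval $I_B$, and put $K_B=K\cap\mathcal B$. Take discs $B'\Subset B$ about $\pi(\alpha)$ with $\pi(\mathcal B)\subset B$ and $\pi^{-1}(\overline{B'})\subset\operatorname{int}\mathcal B$. For a large even $j$, the following three classes lie in $\pi^{-1}(B')$. We call them \emph{letters}.
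\begin{itemize}
\item The \emph{switch} is the class of $L^{j+5}x_*$ and $L^{j+1}(LR)^2x_*$. These points lie to the left and right of $\alpha$. Both words reverse order.
\item The two \emph{gates} are the classes of $L^jRLx_*$ and $L^{j+1}RLx_*$. Each meets $T$ once. One word reverses order and the other preserves it.
\end{itemize}

Take a small standard neighbourhood $\O$ of the class of $x_*$, with interval $J$. Take discs $\Delta'\Subset\Delta$ about $v_*$, related to $\O$ as $B'$ and $B$ are to $\mathcal B$.

Consider a letter whose word has length $\ell$. Let $W'\Subset W$ be the components of $h^{-\ell}(\Delta')$ and $h^{-\ell}(\Delta)$ at that letter. Then $h^\ell:W\to\Delta$ is a double cover branched over $v$, and the earlier images of $W$ miss $\Delta$. The \emph{tips} of the letter are the corresponding components of $f^{-\ell}(J)$ in $T$. The switch has two tips and each gate has one.

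For a large odd $e$, put $M=L^e(I_B)$. Let $E'\Subset E$ be the pullbacks of $B'\Subset B$ by $h^e$ at the fixed point near $\pi(\alpha)$. We may assume that $M$ lies between the tips of the switch, and that $E$ and the three discs $W$ have disjoint closures in $B'$.

Finally, choose preimages of $\alpha$ in $\pi^{-1}(B')$, one above and one below $T$. By \ref{classes}, they have neighbourhoods $K^+$ and $K^-$ in $K$ whose $\pi$-images lie in $B'$ at positive distance from $\pi(T)$.

Now take $\delta$ small compared with all these data, and let $\Theta_*$ be given by Lemma \ref{near}. Every path then maps $I_B$ into $B$ and meets $B'$ nowhere else. The same holds for $(M,E,E')$, and for the tips of a letter with $(W,W')$.

\section{The examples}\label{examples}
Given $k\ge1$, let $r\ge0$ be least with $k\le2^r$, and write
$$k=1+\sum_{i=0}^{r-1}b_i\,2^{r-1-i},\qquad b_i\in\{0,1\}.$$
Put $i(s)=s$ for $s<r$, and $i(s)=s-r$ for $r\le s<2r$. For a large odd $N$, independent of $k$, define
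$$u_0=L(LR)^N,\qquad u_{s+1}=u_s\,g_s\,u_{i(s)}\,L^e\quad(0\le s<2r).$$
For $s<r$, take $g_s=L^{j+5}$, the word of the left tip of the switch. For $s\ge r$, take the gate word $g_s$ for which $u_sg_s$ preserves order if $b_{i(s)}=1$, and reverses it if $b_{i(s)}=0$.

Write $n_s$ and $\ell_s$ for the lengths of $u_s$ and $g_s$. The words $u_0,\dots,u_r$ preserve order. Also $n_{s+1}=n_s+n_{i(s)}+O(1)$, so that $n_{2r}=O(k)$.

Let $x=u_{2r}(y)$, where $y\in Z\cap K^\pm$ and the sign is chosen so that $x$ lies above $T$. Let $h$ be the centre equivalent to the capture with endpoint $x$. Its tower from Lemma \ref{near} is the \emph{reference tower}. We shall show that $h$ has exactly $k$ stable towers up to linking.

\section{Boxes}
Let $D_s$ be the component of $h^{-n_s}(B)$ containing $v$. Let $D_s'$, $E_s$, $E_s'$, $W_s$, $W_s'$ be the preimages in $D_s$ of $B'$, $E$, $E'$, $W$, $W'$, where $W$ belongs to the letter $g_s$. Put $\rho_s=h^{n_s+\ell_s}|W_s$.

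\begin{lemma}\label{boxes}
Each $h^{n_s}:D_s\to B$ is univalent, and $v\in D_s'$. For $s<2r$, we have $v\in W_s'$, and $D_{s+1}$ is one of the two components of $\rho_s^{-1}(E_{i(s)})$. The reference charts map $u_s(K_B)$ into $D_s$. The point $h^{n_{2r}}(v)$ lies on no path.
\end{lemma}
\begin{proof}
By Lemma \ref{near}, $h^n(v)$ is within $\delta$ of $\pi(f^nx)$ for all $n$. This gives $h^{n_s}(v)\in B'$, and the last statement. It also gives $h^{n_s}(v)\in W'$ for $s<2r$, because $f^{n_s}x$ is close to $g_sx_*$.

After its first point, the orbit of $u_0(\alpha)$ has classes staying away from that of $x_*$. So the pullback of $B$ along this orbit misses $\Delta$ until the last step, and is univalent. It is $D_0$, and its diameter tends to $0$ as $N\to\infty$. We take $N$ so large that $D_0$ is much smaller than $\delta$ and $u_0(I_B)\subset J_\delta$.

By construction, the images of $u_s(K_B)$ at times $1,\dots,n_s$ lie outside $\O$, or in sets $u_iL^e(K_B)$ with $i<\min(s,r)$. These do not contain $x$. If the support of $\sigma$ is thin, then $(\sigma F)^{n_s}=f^{n_s}$ on $u_s(K_B)$. So the reference charts map this connected set, which contains $x$, into $D_s$.

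Now let $i=i(s)$. The point $f^{n_s+\ell_s}x$ lies in $u_iL^e(K_B)$, so $\rho_s(v)\in E_i$. The disc $E_i$ misses $W_i$, and so does not contain the critical value $v$ of $\rho_s$. The remaining statements follow by induction.
\end{proof}

\section{Threading}
A \emph{chain} is a sequence of good paths in which $S_{n+1}$ differs from $\Lift S_n$ only over $J_\delta$. We call the change a \emph{correction}.

Let $I_s$ be an interval which $f^{n_s}$ maps homeomorphically onto $I_B$. It contains copies of $M$ and of the tips of $g_s$. We call these $M_s$ and the \emph{tips of $I_s$}. A path $S$ \emph{threads $D_s$ along $I_s$} if:
\begin{itemize}
\item $S(I_s)\subset D_s$, and $S$ meets $D_s'$ nowhere else;
\item $\widehat S=h^{n_s}\circ S\circ(f^{n_s}|I_s)^{-1}$ is the restriction of a path to $I_B$, except that it may have been changed over the tips, within $W$.
\end{itemize}
Such a path maps $M_s$ into $E_s$ and meets $E_s'$ nowhere else. It meets $W_s'$ only over the tips of $I_s$.

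\begin{lemma}\label{thread}
\begin{enumerate}
\item In any chain, $\Lift S_n$ threads $D_0$ along $I_0=u_0(I_B)$ for $n\ge n_0$.
\item Let $s<2r$ and $i=i(s)$. Suppose that, for $n_{s+1}$ consecutive steps, a chain threads $D_0,\dots,D_s$ along fixed intervals given by this lemma. Suppose that the corrections are confined to the tips of $I_s$, with values in $W_s$. Each tip of $I_s$ contains one interval which $f^{n_s+\ell_s}$ maps onto $M_i$. The next lift maps these intervals into distinct components of $\rho_s^{-1}(E_i)$.

If one of them goes into $D_{s+1}$, call it $I_{s+1}$; the lift threads $D_{s+1}$ along it. Otherwise the lift misses $D_{s+1}'$. The outcome is determined by the parity of the winding about $v$, between the left end of $J$ and $M_i$, of the path $n_s+\ell_s$ steps earlier. Changing this parity interchanges the two components.
\end{enumerate}
\end{lemma}
\begin{proof}
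(1) Pull back the statement that a path maps $I_B$ into $B$ and meets $B'$ nowhere else. The intermediate intervals lie outside $J$, and the intermediate discs miss $\Delta$. So corrections play no part, and every step uses the nearest preimage.

(2) By induction, the images of $I_s$ at times $1,\dots,n_s$ lie outside $J$ or in intervals $M_{i'}$ with $i'<s$. The further images of a tip stay outside $J$ until they cover it. None of these intervals meets a correction. Hence on each tip
$$\rho_s\circ\Lift S_n=S_{n'}\circ f^{n_s+\ell_s},\qquad n'=n+1-n_s-\ell_s .$$
So a tip carries the lift of $S_{n'}|J$ under the double cover $\rho_s$, with its starting point prescribed by closeness to $\pi$. The two tips of the switch carry the two different lifts.

The path $S_{n'}$ maps $M_i$ into $E_i$ and meets $E_i'$ nowhere else. Also $\Lift S_n$ meets $W_s'$ only over the tips. Since $\rho_s$ is branched over $v$, the statements about components and parity follow. The images of $I_{s+1}$ at times $1,\dots,n_{s+1}$ also meet no correction. So $\widehat{\Lift S_n}$, formed for $I_{s+1}$, is the restriction of an earlier term of the chain.
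\end{proof}

The outcome in (2) is constant in a continuous family of chains. When $s<r$ there are two tips, so $D_{s+1}$ is always threaded.

\section{Sides}\label{sides}
A \emph{chain of charts} is obtained by repeatedly lifting a good chart and then, if desired, postcomposing with a homeomorphism supported in $W_s'$ for the current $s$. The margin in Lemma \ref{lift} ensures that the result is a chart. For such a chain, $\widehat S$ is the restriction of a chart, postcomposed with a homeomorphism supported in $W'$.

Let a chart $\phi$ in such a chain thread $D_s$. A point $z\in D_s'$ off the arc $\phi(T)$ is \emph{above} or \emph{below} it, according to the half of $\O_\delta$ containing $\phi^{-1}(z)$. Points of $B'$ are above or below $\widehat S$ in the same way, using $\mathcal B$.

The parts of the arc outside $I_s$ wind equally about all points of $D_s'$. Testing on points next to the arc, we see that $h^{n_s}$ preserves sides if $f^{n_s}$ is increasing on $I_s$, and interchanges them otherwise.

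Now let $s<r$, so that $f^{n_s}$ is increasing on $I_s$. The lift of $\O$ at the switch is cut by the two tips into three parts. The middle part covers the upper half of $\O$, and lies below $T$ because both tips are reversed. The other two parts lie above the left tip and above the right tip.

So $v$ has three possible positions, which are distinguished by the windings of the tips about it. Moving $v$ from the middle to above a tip adds one turn to the winding of that tip, and leaves the other unchanged. A good chart has $v$ above one of the tips. If it also threads $D_{s+1}$, this is the tip containing $I_{s+1}$. In the reference tower it is always the left tip.

\section{Switches}
The next lemma says that the switches act independently of one another.

\begin{lemma}\label{switch}
Let $i<r$, and consider chains of charts which have come to thread $D_i$.
\begin{enumerate}
\item They all wind equally about $v$ between the left end of $J$ and the left end of $I_i$.
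\item In Lemma \ref{thread}(2), with $i(s)=i$, the outcome is that of the reference tower if the earlier chart has $v$ above the left tip of $I_i$. It is the opposite outcome if $v$ is above the right tip. In particular, $D_{i+1}$ is threaded in the tip above which $v$ lay.
\end{enumerate}
\end{lemma}
\begin{proof}
Any two chains of charts are the ends of a continuous family of chains: start with a tube, and after each lift correct it over $J_\delta$. All members of the family come to thread $D_0$. This proves (1) for $i=0$.

Suppose that (1) holds for $i$. The winding between the left end of $J$ and $M_i$ then depends only on the position of $v$. It differs by one turn in the two cases of (2). This proves (2).

It remains to prove (1) for $i+1$. Choose $v'\in E_i'$ with $h^{n_i+e}(v')\in\pi(K^+)$. Since $e$ is odd, $v'$ is below the arc for all the charts considered. Let $z$ be the preimage of $v'$ under $\rho_i$ in $D_{i+1}'$. Since the tips are reversed, $z$ is above any arc which threads $D_{i+1}$.

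Write the restriction to $J$ of one of our charts as $\kappa_-\kappa_M\kappa_+$, where $\kappa_M$ is the part over $M_i$. Consider the homotopy classes of these three curves in $\Omega=\Delta\setminus\{v,v'\}$.

All good charts wind equally over $J$, and over $I_i$. So by (1) the two parts outside $I_i$ have fixed classes in the annulus $\Delta\setminus D_i'$. Inside $I_i$, away from the tips, the class is fixed by closeness to $\pi$. Hence the three classes depend only on the position of $v$.

Let $\kappa^0=\kappa^0_-\kappa_M\kappa^0_+$ be obtained by a homeomorphism supported in $W_i'$ which puts $v$ in the middle position. By \ref{sides},
$$\kappa_+\simeq\kappa_+^0\ \text{ if $v$ is above the left tip},\qquad \kappa_-\simeq\kappa_-^0\ \text{ if $v$ is above the right tip}.$$
Both $v$ and $v'$ are below $\kappa^0$. So $\kappa^0$ is homotopic in $\Omega$ to the image of the upper boundary arc of $\O$.

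That boundary arc has two lifts at the switch. They are disjoint, lie below $T$, and join the two tips. So one of them joins the outer ends of the tips, passing below the whole switch.

Take a chart threading $D_i$, restricted to $I_i$. Replace its part between the outer ends of the tips by the $\rho_i$-lift of $\kappa^0$, reversed. Call the result $H$. By the last two paragraphs, $H$ winds about $z$ like an arc which has $z$ above it. Write $H=H_-H_MH_+$, where $H_M$ is the lift of $\kappa_M$.

If $D_{i+1}$ is threaded in the left tip, the part of the arc over $I_i$ before $I_{i+1}$ winds about $z$ like $H_-$. This is because $\kappa_+\simeq\kappa^0_+$.

If it is threaded in the right tip, the part after $I_{i+1}$ winds like $H_+$, because $\kappa_-\simeq\kappa_-^0$. The part over $I_{i+1}$ winds like $H_M$. The whole winds like $H$, since $z$ is above it. By subtraction, the part before $I_{i+1}$ again winds like $H_-$.

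That part misses $D_{i+1}'$, so it winds equally about $z$ and $v$. Together with (1) for $i$, this gives (1) for $i+1$.
\end{proof}

\section{Gates}
\begin{lemma}\label{gate}
Let $s=r+i<2r$, and let a chain of charts satisfy the hypotheses of Lemma \ref{thread}(2). If $I_{i+1}$ lies in the left tip of $I_i$, the next lift threads $D_{s+1}$. If it lies in the right tip, the next lift misses $D_{s+1}'$, and is good if and only if $b_i=1$.
\end{lemma}
\begin{proof}
The reference tower threads $D_{s+1}$. So Lemma \ref{switch}(2) gives everything except the criterion for goodness.

Suppose that the lift misses $D_{s+1}'$. Let $\phi$ be the earlier good chart whose lift is carried by the tip of $I_s$. Choose a point of $E_i'$ just above $\phi(M_i)$. Join it to $v$ by a curve in the image under $\phi$ of the upper half of $\O_\delta$.

The preimage of this curve under $\rho_s$ is a curve in $W_s'$ which misses the new arc. One end lies in $D_{s+1}'$, and so is on the same side of the arc as $v$. The other end is next to the tip. It is above the arc exactly when $f^{n_s+\ell_s}$ is increasing on the tip.

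The two tips of the switch have the same orientation. So $f^{n_s+\ell_s}$ has the orientation of the word $u_sg_s$, whichever tips were chosen earlier. This is increasing exactly when $b_i=1$.
\end{proof}

\chapter{The main theorems}

\section{The local count}
\begin{subtheorem}\label{local}
For every open arc $\Theta$ with $3/10\in\Theta\subset\Theta_*$ there is $C$ with the following property. For $k\ge1$ and $m\ge Ck$, at least $2^{m-Ck}$ centres of preperiod $m$ are represented by exactly $k$ capture paths with angle in $\Theta_*$, and all these paths have angle in $\Theta$.
\end{subtheorem}
\begin{proof}
Let $h$ be as in \ref{examples}. Suppose that a tower eventually threads $D_0,\dots,D_r$ along fixed intervals. Its \emph{type} is $\epsilon\in\{0,1\}^r$, where $\epsilon_i=0$ or $1$ according as $I_{i+1}$ lies in the left or right tip of $I_i$.

Call $\epsilon$ \emph{admissible} if $\epsilon=0$, or if $b_i=1$ for the first index $i$ with $\epsilon_i=1$. The number of admissible types is
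$$1+\sum_{i=0}^{r-1}b_i2^{r-1-i}=k .$$

\emph{Every stable tower has an admissible type.} The lifts of a linking tube form a continuous family of chains without corrections. Apply Lemma \ref{thread} to it for $s=0,\dots,r-1$ in turn. We see that a stable tower has a type, and that linked towers have the same type. If $i$ is the first index with $\epsilon_i=1$, the tower goes on to thread $D_{r+i}$ by Lemma \ref{gate}. Its charts are good, so the same lemma gives $b_i=1$.

\emph{Towers of the same type are linked.} By Lemma \ref{gate}, they eventually thread the same boxes along the same intervals. Join late terms of the two towers by a tube. Lift it repeatedly, correcting over $J_\delta$ and keeping the ends fixed. Eventually all members of the lifted tube thread $D_0$.

Suppose that all members thread $D_s$, with $s<2r$. They can meet $v$ only over the tips of $I_s$. Over each tip the two ends wind equally about $v$. For the switch this is because the types agree. For a gate it is because both ends are good and there is one tip.

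So the homotopy over each tip can be replaced, relative to its boundary, by one in $W_s\setminus\{v\}$. From now on make only these corrections. By Lemma \ref{thread}, all members come to thread $D_{s+1}$ or to miss $D'_{s+1}$, as the ends do.

The process stops when the lifted tube misses some $D_{s+1}'$ or threads $D_{2r}$. In both cases it misses $v$, by Lemma \ref{boxes}. So it is a tube without correction. Lemma \ref{thread} shows that the same is true of all its further lifts.

\emph{Every admissible type occurs.} The reference tower has type $0$. For any other admissible $\epsilon$, we construct a chain of charts, starting from the reference tower.

At stage $s<r$, follow each lift by a homeomorphism supported in $W_s'$ which puts $v$ just above the tip prescribed by $\epsilon_s$. The resulting charts are good. By Lemma \ref{switch}, the lifts come to thread $D_{s+1}$ in that tip, and we pass to stage $s+1$. By \ref{sides}, later corrections keep $v$ above the tips already chosen, so the earlier threadings persist.

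At a stage $s\ge r$, do the same with the single tip of $I_s$. Let $i$ be the first index with $\epsilon_i=1$. By Lemma \ref{gate}, we reach stage $r+i$, and there the lifts become good without correction. They remain good, by the same lemma. We have obtained a tower of type $\epsilon$. It has the same type as its shift, so it is stable.

Thus $h$ has exactly $k$ stable towers up to linking. By Lemma \ref{towers}, they come from exactly $k$ captures. If $x'$ is the endpoint of one of these, then $\pi(f^nx')$ is within $\delta$ of $h^n(v)$ for all $n$. So the orbit of $x'$ follows the cycle of $p$ for $2N-O(1)$ steps. Also $x'$ lies above $T$, near $x_*$. For large $N$ its angle is therefore in $\Theta$.

Conversely, take any capture representing $h$ with angle in $\Theta_*$. It has charts as in Lemma \ref{near}. Its endpoint is not in $T$, since otherwise $h^{n_{2r}}(v)$ would lie on a path. So it has a capture tower, and is one of the $k$ already found.

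Finally, $K^\pm$ contains at least $c'2^{n}$ points of $Z$ of preperiod $n$, for some $c'>0$ and all large $n$. So there are at least $c'2^{m-n_{2r}}$ choices of $x$ with preperiod $m$. Each centre arises from at most $k$ of them. As $n_{2r}=O(k)$, the theorem follows.
\end{proof}

\section{Captures with other angles}\label{rees}
We now use the lamination model and the notation of \cite{R4}. Points of the closed unit disc have itineraries in the letters $L_j$, $R_j$, $C$, $BC$, $UC$, and $D(u)$ is the closed set of points with itinerary beginning with $u$. The point $x_*$ corresponds to the leaf $\Lambda$ with itinerary $L_3(L_2R_3)^\infty$.

Rees constructs a family of paths $R_{m,0}$, which first cross the disc along leaves. These leaves cut $D(L_3L_2)$ into strips. For $\gamma\in\Z_m$, let $\mathcal S(\gamma)$ be the strip through which $\gamma$ enters the disc. She also lists certain pairs $u\leftrightarrow u'$ of distinct words of equal length, called \emph{exchangeable pairs}. We need the following part of her results.

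\begin{subtheorem}[Rees \cite{R4}]\label{R}
For $\gamma\in\Z_m$ there is a point $\xi(\gamma)$ of the unit circle, depending only on $\Phi_m(\gamma)$, for which one of the following holds.
\begin{enumerate}
\item $\xi(\gamma)\in\mathcal S(\gamma)$.
\item There are an exchangeable pair $u\leftrightarrow u'$ and letters $X,X'\in\{L_3,BC\}$ such that $\xi(\gamma)\in D(uX)$ and $D(u'X')$ meets $\mathcal S(\gamma)$.
\end{enumerate}
\end{subtheorem}

In her notation, $\mathcal S(\gamma)=D(\beta_1,\beta_2)$, and $\xi(\gamma)$ is an end of the principal arc of the last pair $(\beta_{2n(\gamma)-1},\beta_{2n(\gamma)})$. This pair depends only on $\Phi_m(\gamma)$, by her Theorem 2.8 and Section 2.9. The dichotomy is contained in the lemma of her section ``The first four elements of the $\beta_i$ sequence'' and the three theorems of ``Final proof of Theorem 2.8''. Case (1) covers her type A, and case (2) is needed for types C and AC.

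Two further facts are read off from her definitions.
\begin{itemize}
\item[(i)] For each $n$, and all large $m$, one of the cutting leaves is adjacent to the gap $L_3(L_2R_3)^nL_2C$. This is case 0 of \cite[3.4, 3.6]{R4}.
\item[(ii)] Suppose that $u\leftrightarrow u'$ first differ in place $n$. Then each of $uX$ and $u'X'$ has a letter other than $L_2$ and $R_3$ within a bounded number of places after $n$. This is seen from the lists of exchangeable pairs in \cite[Chapter 3]{R4}.
\end{itemize}

\begin{corollary}\label{loc}
There are an open arc $\Theta\ni3/10$ and an integer $m_0$ with the following property. If $m\ge m_0$, if $\gamma\in\Z_m$ has angle in $\Theta$, and if $\Phi_m(\gamma')=\Phi_m(\gamma)$, then $\gamma'$ has angle in $\Theta_*$.
\end{corollary}
\begin{proof}
The gaps in (i) converge to $\Lambda$ from alternate sides. So, for large $m$, a strip which comes sufficiently close to $\Lambda$ lies in any prescribed neighbourhood of $\Lambda$.

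Suppose that $D(uX)$ or $D(u'X')$ comes very close to $\Lambda$. After its first place, the itinerary of $\Lambda$ contains only $L_2$ and $R_3$. By (ii), the words $u$ and $u'$ therefore share a long prefix of this itinerary. So both sets lie close to $\Lambda$.

By Theorem \ref{R}, then, $\xi(\gamma)$ is close to $\Lambda$ if and only if $\mathcal S(\gamma)$ is, uniformly for large $m$. Apply this to $\gamma$ and to $\gamma'$, using $\xi(\gamma)=\xi(\gamma')$.
\end{proof}

\section{Proof of Theorem \ref{main}}
Apply Theorem \ref{local} to the arc $\Theta$ of Corollary \ref{loc}, and enlarge $C$ so that $C\ge m_0$. Each centre obtained has exactly $k$ representations with angle in $\Theta_*$, all with angle in $\Theta$. By the corollary it has no other representation in $\Z_m$. \qed

\section{Proof of Theorem \ref{law}}
Let $\Theta$ be contained in the arc of Corollary \ref{loc}. For almost every $\theta\in\Theta$, the ray of angle $\theta$ lands at a point $z$ which is not preperiodic, and some iterate $f^q(z)$ lies in the interior of $K^+$ relative to $K$. We claim that the multiplicity is constant on the captures with angle near such a $\theta$.

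Join $w$ to $z$ by an arc which meets $K$ only at $z$ and ends along the ray. Choose a disc $\mathcal D$ about $z$ so small that the sets $F^n(\mathcal D)$, for $1\le n\le q$, miss both $\mathcal D$ and this arc. We may also assume that $\pi F^q(\mathcal D)$ is at distance more than $10A\delta$ from $\pi(T)$.

Take two captures with angles near $\theta$, endpoints $x,x'\in\mathcal D$, and centres $h,h'$. They can be written $\sigma F$ and $\sigma'F$, where $\sigma'\sigma^{-1}$ is supported in $\mathcal D$, and both pushes fix the sets $F^n(\mathcal D)$ for $1\le n\le q$. Let $(\phi_n)$ and $(\phi'_n)$ be their towers from Lemma \ref{near}.

Take any representation of $h$ in $\Z_m$. By Corollary \ref{loc} it has charts $(\psi_n)$ as in Lemma \ref{near}. Its endpoint is off $T$, because $h^q(v)$ is far from $\pi(T)$. Interpolate the three towers by lifted isotopies $\phi_t$, $\phi_t'$, $\psi_t$, whose tracks tend to zero, and put $S_t=\phi_t^{-1}\psi_t|T$. Then
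$$\sigma F\circ S_{t+1}=S_t\circ f,$$
and $\pi S_t$ is within $\delta$ of $\pi$ for large $t$. So $S_t$ misses $F^q(\mathcal D)$, and hence $S_{t+q}$ misses $\mathcal D$.

For large $t$ the displayed equation therefore holds with $\sigma'$ in place of $\sigma$, and $x$ and $x'$ are on the same side of $S_t$. The homeomorphisms $\phi_n'\phi_n^{-1}\psi_n$ are within $3\delta/4$ of $\pi$. So they form a tower for $h'$, which is stable because of the interpolation. By Lemma \ref{towers} it gives a representation of $h'$ with angle near $3/10$.

Suppose that two towers obtained in this way are linked. Transfer the lifts of a linking tube back by $\phi_n\phi_n'^{-1}$. They eventually avoid $\phi_n(\mathcal D)$, for the same reason as before, so they link the original towers. Thus the multiplicity of $h'$ is at least that of $h$. The claim follows by symmetry.

So there are disjoint open sets $U_k\subset\Theta$, of total measure $|\Theta|$, on which the multiplicity equals $k$. The paths of $\Z_m$ become uniformly distributed in angle, since their endpoints are iterated preimages of two points and only $o(2^m)$ of them lie on $T$. Hence the proportion with multiplicity $k$ has lower limit at least $\nu_k=|U_k|/|\Theta|$. As $\sum\nu_k=1$, the proportion converges to $\nu_k$. The bound $\nu_k\ge2^{-Ck}$ follows from Theorem \ref{local} and Corollary \ref{loc}. \qed

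\end{document}
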